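\documentclass[12pt]{amsart}
\usepackage{amssymb,fullpage}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{quest}{Question}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\ka}{\mathfrak k}
\newcommand{\p}{\mathfrak p}
\newcommand{\ah}{\mathfrak a}
\newcommand{\ce}{\mathfrak c}
\newcommand{\e}{\mathfrak e}
\newcommand{\f}{\mathfrak f}
\newcommand{\te}{\mathfrak t}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\spp}{\mathfrak{sp}}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BH}{\mathbb H}
\newcommand{\BD}{\mathbb D}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\ap}{\alpha}
\newcommand{\lb}{\lambda}
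\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title[Compact forms of tangential homogeneous spaces]{Compact Clifford--Klein forms of tangential homogeneous spaces of simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a reductive subgroup of a real simple Lie group $G$. Contracting both groups along a Cartan involution $\theta$ yields the tangential homogeneous space $G_\theta/H_\theta$. We determine all pairs $(G,H)$ for which this space has a compact Clifford--Klein form, which solves a problem of Kobayashi and Yoshino for simple $G$. Apart from the trivial cases, there are six series and six isolated pairs. The main tool is a necessary condition on the signs of restricted roots, obtained by applying Smith theory to a chain of involutions that commute with $\theta$.
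\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction}
\noindent
Let $G$ be a connected linear real semisimple Lie group with Cartan involution $\theta$ and Cartan decomposition $\g=\ka\oplus\p$. Let $H$ be a $\theta$-stable reductive subgroup, and set $V=\h\cap\p$. The two groups contract to the Cartan motion groups $G_\theta=K\ltimes\p$ and $H_\theta=(K\cap H)\ltimes V$, and $G_\theta/H_\theta$ is called the {\it tangential homogeneous space\/} of $G/H$. A {\it compact Clifford--Klein form\/} of it is a compact quotient by a discrete subgroup of $G_\theta$ that acts properly and freely. By a theorem of Kobayashi and Yoshino \cite[Thm.\,5.3.2]{KY}, such a form exists if and only if there is a subspace $V'\subset\p$ such that
\begin{equation}\label{eq:crit}
   \p=kV\oplus V' \quad\text{for all } k\in K .
\end{equation}
The problem of finding all pairs $(G,H)$ with this property goes back to \cite{KY} and is included in Kobayashi's list of open problems \cite[Sect.\,4]{Ko}. It is a linear model of the existence problem for compact quotients of $G/H$. It also has a meaning for $G/H$ itself: Kassel, Morita, and Tholozan show that \eqref{eq:crit} holds exactly when some open subset of $G/H$ is smoothly fibred by translates of $K/(K\cap H)$ \cite[Prop.\,1.13]{KMT}.

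Earlier work deals mostly with symmetric pairs. For $SO_0(p,q)/SO_0(p,q-1)$, the condition is $q\le\rho(p)$, where $\rho$ is the Hurwitz--Radon function \cite[Prop.\,5.5.1]{KY}. Tojo settled the remaining irreducible symmetric pairs, except for
\[
 (Sp_{4n}(\BR),Sp_{2n}(\BC)),\qquad (SU(2p,2q),Sp(p,q)),\qquad (E_{6(-14)},F_{4(-20)}),
\]
see \cite{To} and the references there. The computations of normal bundles in \cite{KMT} dispose of the second of these, and of many non-symmetric block embeddings.

In this article, we treat an arbitrary reductive subgroup of an arbitrary simple group. Condition \eqref{eq:crit} depends only on $V$, and it is trivially satisfied if $V=0$ or $V=\p$. We may therefore discard the compact ideals of $\h$ and assume that $\h=V\oplus[V,V]$ and $0\ne\h\ne\g$. Our main result (Theorem~\ref{thm:main}) is that, {\it for simple $\g$, the space $G_\theta/H_\theta$ has a compact Clifford--Klein form if and only if $(\g,\h)$ is isomorphic to a pair in Table~\ref{tab}}. Complex simple algebras, regarded as real ones, are included.

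\begin{table}[ht]
\begin{tabular}{r|l|l|l||r|l|l}
 & $\g$ & $\h$ & & & $\g$ & $\h$\\ \hline
1 & $\so(p,q)$ & $\so(p,1)$ & $2\le q\le\rho(p)$, $p\ge4$ & 7 & $\so(8,8)$ & $\mathfrak{spin}(8,1)$\\
2 & $\so(p,q)$ & $\so(p,q-1)$ & $3\le q\le\rho(p)$ & 8 & $\so(4,3)$ & $\g_{2(2)}$\\
3 & $\so(2n,2)$ & $\su(n,1)$ & $n\ge2$ & 9 & $\so_8(\BC)$ & $\so_7(\BC)$\\
4 & $\so(4n,4)$ & $\spp(n,1)$ & $n\ge1$ & 10 & $\so_8(\BC)$ & $\so(7,1)$\\
5 & $\su(2n,2)$ & $\su(2n,1)$ & $n\ge1$ & 11 & $\so_7(\BC)$ & $\g_2(\BC)$\\
6 & $\su(2n,2)$ & $\spp(n,1)$ & $n\ge1$ & 12 & $\g_{2(2)}$ & $\su(2,1)$
\end{tabular}
\vskip1ex
\caption{The pairs with a compact tangential form}\label{tab}
\end{table}

The known obstructions (Section~\ref{sect1}) apply to one embedding at a time, and the difficulty is to control all embeddings at once. This is done in two steps, neither of which uses a classification.

\textbullet\ Condition \eqref{eq:crit} forces the root spaces of $\h$ to be complementary to the negative root spaces of $\g$, for a suitable ordering (Theorem~\ref{thm:sign}). The proof descends from $\p$ to a Cartan subspace through the fixed points of involutions commuting with $\theta$.

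\textbullet\ If $\g$ is simple, it follows that $\h$ is simple, that all nonzero weights of $\g$ with respect to a Cartan subspace of $V$ are roots of $\h$, and that the highest root of $\h$ defines a grading of $\g$ of depth two (Theorem~\ref{thm:graded}).

\noindent
The pairs with these properties can be listed, and we examine them in Sections~\ref{sect4} and~\ref{sect5}.

\smallskip
We use the following notation.

-- \ $B$ is the Killing form and $\langle x,x'\rangle=-B(x,\theta x')$. The orthogonal projection $\p\to V$ is denoted by $\pr$, and $S(U)$ is the unit sphere of a subspace $U$.

-- \ $\ah_H\subset V$ and $\ah\subset\p$ are Cartan subspaces (maximal abelian subspaces) with $\ah_H\subset\ah$. Since the projection $\g\to\h$ is $\h$-equivariant, $\pr(\ah)=\ah_H$.

-- \ $\Sigma$ is the root system of $(\g,\ah)$, with Weyl group $W$, root spaces $\g_\ap$, multiplicities $m_\ap=\dim\g_\ap$, and coroots $\ap^\vee\in\ah$. We set $\bar\ap=\ap|_{\ah_H}$.

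-- \ $\g^\lb$ and $\h^\lb$ are the weight spaces for $\lb\in\ah_H^*$. Dimensions are real, unless a field is indicated.

-- \ $\rho(2^{4a+b}c)=8a+2^b$ for $c$ odd and $0\le b\le3$.

\section{Generalities on admissible pairs}\label{sect1}

\begin{df}
A subspace $V\subset\p$ is {\it admissible\/} if \eqref{eq:crit} holds for some $V'$. A pair $(\g,\h)$ is {\it admissible\/} if $V=\h\cap\p$ is admissible, $\h=V\oplus[V,V]$, and $0\ne V\ne\p$.
\end{df}

If \eqref{eq:crit} holds, then $Y=(V')^\perp$ is complementary to every $kV^\perp$. Hence $V^\perp$ is also admissible, and
\begin{equation}\label{eq:Y}
  \pr: kY\to V \ \text{ is an isomorphism for all } k\in K .
\end{equation}
The following obstructions are due to Kobayashi--Yoshino and Tojo, see \cite{KY,To}. Part (iii) is a linear counterpart of an idea of Benoist \cite{Be}.

\begin{lm}\label{lm:obs}
Let $V$ be an admissible subspace.
\begin{itemize}
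\item[\sf (i)] $V$ is admissible in every $\theta$-stable semisimple subalgebra $\g'$ that contains it.
\item[\sf (ii)] If $V$ contains a Cartan subspace of such a $\g'$, then $V=\g'\cap\p$.
\item[\sf (iii)] If $K{\cdot}V$ contains every $x\in\p$ conjugate to $-x$, then $\dim V^\perp$ is at most the number of basic invariants of odd degree in $\BR[\p]^K$.
\item[\sf (iv)] Let $L\subset K'\subset K$ be closed subgroups such that $L$ preserves $V$. Then the vector bundle $K'\times_LV$ on $K'/L$ is trivial.
\item[\sf (v)] If, in addition, $K'$ is connected and semisimple and $L$ is a torus, then the form $q_V(x)=-\operatorname{tr}\bigl((\ad x)^2|_V\bigr)$ on the Lie algebra of $L$ extends to an invariant quadratic form on $\ka'$.
\end{itemize}
\end{lm}
\begin{proof}
(i) Take $V'\cap\g'$. \ (ii) The conjugates of $V$ cover $\g'\cap\p$, so that $V'\cap\g'=0$.

(iii) A common zero $x$ of the odd basic invariants is conjugate to $-x$. Hence these invariants have no common zero on $S(V')$, and the Borsuk--Ulam theorem applies.

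(iv) Each fibre $kV$ projects isomorphically onto $\p/V'$.

(v) Up to a nonzero factor, $q_V\in H^4(BL;\BR)$ maps to the first Pontryagin class of this bundle. The kernel of $H^*(BL;\BR)\to H^*(K'/L;\BR)$ is generated by the restrictions of the $K'$-invariants of positive degree, and there are no linear ones.
\end{proof}

\begin{prop}\label{prop:exist}
All pairs in Table~\ref{tab} are admissible.
\end{prop}
\begin{proof}
Rows 1 and 2 are exchanged by $V\mapsto V^\perp$, and they follow from \cite[Prop.\,5.5.1]{KY}. For rows 3--10, there is a reductive subgroup acting properly and cocompactly on $G/H$ \cite[Cor.\,3.3.7]{KY}. (This relation between two reductive subgroups is symmetric.) The intersection of its Lie algebra with $\p$ serves as $V'$.

In row 11, we have $\ah=\BR^3$ and $\ah_H=\{x_1+x_2+x_3=0\}$. The compact group $G_2$ is transitive on $S(V^\perp)=S^6$. Hence each element of $V^\perp$ is conjugate to a multiple of $(1,1,1)$. No signed permutation of this vector lies in $\ah_H$, and we may take $V'=V^\perp$.

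In row 12, $K=Sp(1){\cdot}Sp(1)$ acts on $\p=\BH^2$. The factor corresponding to the long root acts by quaternionic scalars and lies in $H$. Thus $V$ is a quaternionic line. Its $K$-orbit in $\BH P^1=S^4$ has dimension at most $3$, and any line outside this orbit serves as $V'$.
\end{proof}

\section{Commuting involutions and the signs of roots}\label{sect2}

\noindent
In this section $\g$ is semisimple, $d=\dim V$, and $r=\dim\ah_H$. Homology has coefficients in $\BZ_2$, and $b(\cdot)$ is the sum of the Betti numbers. The filtration used below follows Davis \cite{Da}, and the use of involutions follows Duistermaat's treatment of real flag manifolds \cite{Du}.

Identify $S(\p)$ with the visual boundary of $G/K$, so that $G$ acts on it. Fix a closed chamber $\Delta\subset S(\ah)$, and let $N$ be the corresponding maximal unipotent subgroup. By the Bruhat decomposition,
\begin{equation}\label{eq:bruhat}
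   S(\p)=\textstyle\bigsqcup_{x\in S(\ah)}N{\cdot}x .
\end{equation}
For $w\in W$, let $m(w)$ be the sum of $m_\ap$ over all $\ap>0$ with $w^{-1}\ap<0$. This is the dimension of the Bruhat cell of $w$, and it increases with the Bruhat order. Let $I(w)$ be the set of simple reflections $s$ with $ws<w$, and $\Delta^w$ the union of the corresponding walls of $\Delta$.

Triangulate $\Delta$ by spherical simplices. Given subcomplexes $Z_w\subset\Delta$ such that $Z_v\supset Z_w$ for $v\le w$, we set
\begin{equation}\label{eq:E}
   \cE=\textstyle\bigcup_{w\in W}N{\cdot}wZ_w .
\end{equation}
The closure of $N{\cdot}wx$ is the union of the $N{\cdot}vx$ with $v\le w$. Hence $\cE$ is the image of a union of products (Schubert variety)${}\times Z_w$. In particular, it is compact and semi-algebraic.

Next, choose subgroups $\BZ\Sigma=Q_0\supset Q_1\supset\dots\supset Q_n$, each of index two in the preceding one, as follows. First take preimages of subgroups of the free abelian group $\Lambda=\sum\BZ\bar\ap$, refining $\Lambda\supset2\Lambda\supset4\Lambda\supset\cdots$, until all roots in $Q_j$ vanish on $\ah_H$. Then continue until $Q_n\cap\Sigma=\varnothing$. Put
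\[
  \g^{(j)}=\mathfrak z_\g(\ah)\oplus\textstyle\bigoplus_{\ap\in\Sigma\cap Q_j}\g_\ap,\qquad
  V_j=V\cap\g^{(j)},\qquad \cE^{(j)}=\cE\cap\g^{(j)} .
\]
Then $\g^{(j+1)}$ is the fixed-point subalgebra of an involution $\sigma_j$ of $\g^{(j)}$. This involution commutes with $\theta$, and all the $\g^{(j)}$ have the same Cartan subspace $\ah$.

At the first stage, $\g^{(j)}$ is a sum of weight spaces $\g^\lb$, on which $\sigma_j$ acts by scalars. At the second stage, $\g^{(j)}$ centralises $\ah_H$ and $V_j=\ah_H$. In both cases, $\pr$ induces a $\sigma_j$-equivariant map $\p\cap\g^{(j)}\to V_j$. Comparing \eqref{eq:bruhat} with its analogue for $\g^{(j)}$, we find that $\cE^{(j)}=N^{(j)}{\cdot}(\cE\cap\ah)$, where $N^{(j)}\subset N$ is the maximal unipotent subgroup for $\g^{(j)}$. Hence $\cE^{(j)}$ is $\sigma_j$-stable, with fixed-point set $\cE^{(j+1)}$. Note that $\cE^{(n)}=\cE\cap\ah=\bigcup_w wZ_w$.

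\begin{lm}\label{lm:betti}
All the numbers $b(\cE^{(j)})$ are equal. Moreover, $H_*(\cE)$ has a filtration, natural in $(Z_w)$, whose quotients are the spaces $H_{*-m(w)}(Z_w,Z_w\cap\Delta^w)$, $w\in W$.
\end{lm}
\begin{proof}
Refine the Bruhat order to a total order, and add the pieces in \eqref{eq:E} one at a time. This gives a filtration of $\cE$ by compact subsets. For $x\in\Delta$, the element $w$ is minimal in $wW_x$ if and only if $x\notin\Delta^w$. Therefore the points added at step $w$ form a set homeomorphic to $\BR^{m(w)}\times(Z_w\setminus\Delta^w)$. It follows that
\[
  b(\cE)\le b_0:=\textstyle\sum_w b(Z_w,Z_w\cap\Delta^w),
\]
with equality if and only if all connecting homomorphisms vanish.

The set $\cE\cap\ah$ has a similar filtration, with $m(w)$ replaced by $0$. There a relative cycle $c$ of $(Z_w,Z_w\cap\Delta^w)$ lifts to the cycle $\sum_u wu{\cdot}c$, where $u$ runs over the group generated by $I(w)$. Indeed, $wu\le w$, and each simplex of $\partial c$ is fixed by some $s\in I(w)$, so that the boundaries cancel in pairs. Thus $b(\cE^{(n)})=b_0$. By Smith's inequality, $b(\cE^{(0)})\ge\dots\ge b(\cE^{(n)})$. Hence equality holds throughout.
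\end{proof}

For $\beta\in S(\ah_H)$, let $u_j\in H^{\dim V_j-1}(S(V_j))$ be the class dual to the point $\beta$. Write $f(x)=\pr(x)/|\pr(x)|$ for $x\notin V^\perp$.

\begin{lm}\label{lm:ray}
Suppose that $\cE\cap V^\perp=\varnothing$ and $f^*u_0\ne0$ in $H^{d-1}(\cE)$. Then $\beta\in f(\cE\cap\ah)$.
\end{lm}
\begin{proof}
Otherwise $f^*u_n=0$ on $\cE^{(n)}$. We show that $f^*u_{j+1}=0$ implies $f^*u_j=0$. The point $\beta$ is fixed by $\sigma_j$, so its equivariant Thom class gives a lift $\tilde u_j\in H^*_{\BZ_2}(S(V_j))$ of $u_j$. The restriction of $\tilde u_j$ to $S(V_{j+1})$ is $\xi^cu_{j+1}$, where $\xi$ generates $H^1(B\BZ_2)$ and $c=\dim V_j/V_{j+1}$. Hence $f^*\tilde u_j$ restricts to zero on $\cE^{(j+1)}$. Since $b(\cE^{(j)})=b(\cE^{(j+1)})$, the restriction $H^*_{\BZ_2}(\cE^{(j)})\to H^*_{\BZ_2}(\cE^{(j+1)})$ is injective \cite[Ch.\,VII, \S1]{Br}. Thus $f^*\tilde u_j=0$, and so $f^*u_j=0$.
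\end{proof}

\begin{thm}\label{thm:sign}
Let $(\g,\h)$ be admissible. For every $\beta$ in a dense open subset of $\ah_H$, there is a regular element $y\in\ah$ such that $\pr(y)=\beta$ and
\begin{equation}\label{eq:sign}
   \g^\lb=\h^\lb\oplus\bigoplus_{\bar\ap=\lb,\ \ap(y)<0}\g_\ap \qquad\text{whenever } \lb(\beta)>0 .
\end{equation}
\end{thm}
\begin{proof}
Take $Y$ as in \eqref{eq:Y}. The compact set $K{\cdot}S(Y)$ does not meet $V^\perp$. Hence a sufficiently fine $W$-invariant subdivision of the chambers of $S(\ah)$ has a $W$-invariant subcomplex $\tilde Z$ with $S(Y)\subset K{\cdot}\tilde Z$ and $K{\cdot}\tilde Z\cap V^\perp=\varnothing$. We require that $\ap(\beta)\ne0$ whenever $\bar\ap\ne0$, and that $\beta$ does not lie in the projection of the span of any simplex with fewer than $r$ vertices. We may assume that $|\beta|=1$. Choose $\Delta\ni-\beta$ and set $Z=\tilde Z\cap\Delta$.

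Let $\cE=K{\cdot}Z$ be the set \eqref{eq:E} with all $Z_w=Z$. Let $\cE'\subset\cE$ be the set for which $Z_w$ is the $(d-1-m(w))$-skeleton of $Z$. The $i$-skeleton of a pair carries all of its $i$-th homology. Therefore $H_{d-1}(\cE')\to H_{d-1}(\cE)$ is onto, by Lemma~\ref{lm:betti}. As $f:S(Y)\to S(V)$ is a homeomorphism, $f^*u_0$ is nonzero on $\cE$, and hence on $\cE'$.

By Lemma~\ref{lm:ray}, $\beta=\pr(y)$, where $y$ lies in the cone over a simplex of $w\Delta$ of dimension at most $d-1-m(w)$. Our choice of $\beta$ forces $d-1-m(w)\ge r-1$. If $\ap(\beta)>0$ and $\ap(y)>0$, then $-\ap$ is one of the roots counted by $m(w)$. Consequently,
\begin{equation}\label{eq:count}
  \sum_{\ap(\beta)>0,\ \ap(y)>0}m_\ap\ \le\ m(w)\ \le\ d-r=\sum_{\lb(\beta)>0}\dim\h^\lb .
\end{equation}
On the other hand, if $X\in\h^\lb$, then $[X,\theta X]\in V$, and
\[
  \langle[y,X],X\rangle=-B(y,[X,\theta X])=-B(\beta,[X,\theta X])=\lb(\beta)|X|^2 .
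\]
So, for $\lb(\beta)>0$, the space $\h^\lb$ has zero intersection with the sum of the $\g_\ap\subset\g^\lb$ such that $\ap(y)\le0$. By \eqref{eq:count}, these two subspaces are complementary in $\g^\lb$. To make $y$ regular, replace it with $(y-\varepsilon\beta)/(1-\varepsilon)$ for a small $\varepsilon>0$, and then add a small generic element of $\ah\cap V^\perp$.
\end{proof}

Condition \eqref{eq:sign} resembles the infinitesimal condition satisfied by Ressayre's well-covering pairs \cite{Re}. It is stronger than a single facet condition in that it holds for all generic $\beta$.

\begin{cor}\label{cor:ss}
If $(\g,\h)$ is admissible, then $\h$ is semisimple.
\end{cor}
\begin{proof}
The centre of $\h=V\oplus[V,V]$ lies in $\ah_H$. Suppose it contains $\beta_0\ne0$, and take $\beta$ close to $\beta_0$. By \eqref{eq:sign}, $\ap(\beta_0)>0$ implies $\ap(y)<0$. Hence $\langle y,\beta_0\rangle=\sum m_\ap\ap(y)\ap(\beta_0)<0$. But $\langle y,\beta_0\rangle=\langle\beta,\beta_0\rangle>0$.
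\end{proof}

\section{The grading associated with the highest root}\label{sect3}

\noindent
From now on, $\g$ is simple and $(\g,\h)$ is admissible. Let $\lb_0$ be the highest restricted root of a simple ideal of $\h$, let $\eta\in\ah_H$ be its coroot, and put $m=\dim\h^{\lb_0}$. We write $U(j)$ for the $j$-eigenspace of $\eta$ in a module $U$, and call $\gamma(\eta)$ the {\it degree\/} of a root $\gamma$. Thus $\h(2)=\h^{\lb_0}$ and $\h(j)=0$ for $j>2$. Every nonzero $X\in\h(2)$ can be scaled so that $(X,\eta,-\theta X)$ is an $\sll_2$-triple.

Apply Theorem~\ref{thm:sign} with $\beta$ close to $\eta$, and declare $\gamma\in\Sigma$ to be {\it positive\/} if $\gamma(y)>0$. Then
\begin{equation}\label{eq:pos}
  \langle y,\eta\rangle>0 \qquad\text{and}\qquad \g(j)=\h(j)\oplus\g(j)^-\quad(j\ge1),
\end{equation}
where $\g(j)^-$ is the sum of the negative root spaces in $\g(j)$. In particular, all roots of degree at least $3$ are negative, and the positive roots of degree $2$ have total multiplicity $m$.

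We use the Cartan--Helgason theorem \cite[Ch.\,V, Thm.\,4.1]{He2}: a dominant $\mu\in\ah^*$ that is even on all coroots is the highest restricted weight of an irreducible module with a $\ka$-fixed vector. This vector is not orthogonal to the highest weight line.

\begin{lm}\label{lm:split}
There are a positive root $\ap$ with $\bar\ap=\lb_0$ and commuting $\sll_2$-triples $(X_\ap,\ap^\vee,F_\ap)$ and $(X',\eta',F')$, the second possibly zero, such that $\eta=\ap^\vee+\eta'$, $X_\ap\in\g_\ap$, $X'\in\g^{\lb_0}\cap\g(2)^-$, and $F'=-\theta X'$. Moreover, there is a weight $\omega$, dominant for the roots of even degree, such that $\omega(\ap^\vee)=1$ and $\omega$ is orthogonal to all roots occurring in $X'$.
\end{lm}
\begin{proof}
Consider the reductive algebra $\g^{ev}=\bigoplus_j\g(2j)$. It has a positive root of degree $2$, hence a simple root $\ap$ of positive degree. By \eqref{eq:pos}, $\ap(\eta)=2$, $2\ap$ is not a root, and there is $X=X_\ap+X'\in\h(2)$ with $0\ne X_\ap\in\g_\ap$ and $X'\in\g(2)^-$. Write $F=-\theta X=F_\ap+F'$, and scale $X$ so that $[X,F]=\eta$.

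Let $\omega_i$ be the fundamental weights for the system of non-multipliable roots of $\g^{ev}$. Since $\eta\in[\g^{ev},\g^{ev}]$ and $\langle y,\eta\rangle>0$, we have $k:=\omega(\eta)>0$ for some $\omega=\omega_i$. Let $v$ be a highest vector in the spherical $[\g^{ev},\g^{ev}]$-module with highest weight $2\omega$. The spherical vector is killed by $X-F$, so it involves only even eigenvalues of $\eta$. Hence $k$ is an integer.

The vector $v$ is killed by $F'$ and by all $\g(2j)$ with $j\le-2$, as these involve only positive roots. The latter spaces span an ideal of $\bigoplus_{j<0}\g(2j)$ that contains $[F_\ap,F']$. Therefore $F^iv=F_\ap^iv$ for all $i$. Now $F^{2k}v\ne0$, whereas $F_\ap^iv=0$ for $i>2\omega(\ap^\vee)$. This gives
\[
  1\le k\le\omega(\ap^\vee)\le1 .
\]
Thus $\eta v=2v$ and $F^3v=0$, which implies $Xv=0$. Then $X'v=0$, so that each root component of $X'$ kills $v$. Hence all roots occurring in $X'$ are orthogonal to $\omega$.

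Decompose the equality $\eta=[X,F]$ with respect to the grading defined by $\omega$. We get $[X_\ap,F']=0$ and $\eta=c\,\ap^\vee+\eta'$, where $c\,\ap^\vee=[X_\ap,F_\ap]$ and $\eta'=[X',F']$. As $\eta'v=0$, we have $c=1$ and $\ap(\eta')=0$. Finally,
\[
  |[X',X_\ap]|^2=\langle[F',[X',X_\ap]],X_\ap\rangle=-\ap(\eta')|X_\ap|^2=0 .
\]
So $X',F'$ commute with $X_\ap,F_\ap$, and $[\eta',X']=[\eta,X']=2X'$.
\end{proof}

Let $\g[a,b]$ be the subspace on which $\ap^\vee$ and $\eta'$ have eigenvalues $a$ and $b$. Since $\g$ is simple,
\begin{equation}\label{eq:gen}
  \g[0,b]=\textstyle\sum_{a\ne0}\sum_{b'}\bigl[\g[a,b'],\,\g[-a,b-b']\bigr] .
\end{equation}
Indeed, the spaces $\g[a,b]$ with $a\ne0$ and these brackets span an ideal.

\begin{lm}\label{lm:depth}
If $\g[a,b]\ne0$, then $|a|+|b|\le2$.
\end{lm}
\begin{proof}
By \eqref{eq:gen} and $\sll_2$-symmetry, it suffices to exclude a root $\gamma$ in $\g[a,b]$ with $a>0$ and $n=a+b\ge3$. Take one with $n$ maximal. Note that $\gamma$ is negative.

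Let $v$ be a highest vector of a spherical $\g$-module, of weight $\mu$. Put $l=\mu(\ap^\vee)$ and $k=-\mu(\eta')$. As $F'v=0$, we have $k\ge0$, and $(X')^kv$ is a nonzero multiple of $w'v$. Here $w'$ is the Weyl element of the second triple ($w'=1$ if it is zero).

Let $x\in\g[-a,-b]$. It has degree $-n$, so it is a sum of positive root vectors and $xv=0$. Next, $(\ad x)^2X'\in\g[-2a,2-2b]$ vanishes, because $2n-2>n$. Hence $x^{k+1}(X')^kv=0$. Conjugating by $w'$, we obtain
\[
   x^{k+1}v=0\quad\text{for all } x\in\g[-a,b].
\]
Apply this to a nonzero root vector $x$ for $s_\ap\gamma$. Since $\mu((s_\ap\gamma)^\vee)=\mu(\gamma^\vee)-\ap(\gamma^\vee)\,l\le-l$, we have $x^lv\ne0$. Thus $l\le k$, that is, $\mu(\eta)\le0$. The weights $\mu$ span the dominant cone, and this contradicts $\langle y,\eta\rangle>0$.
\end{proof}

\begin{thm}\label{thm:graded}
Let $\g$ be simple and $(\g,\h)$ admissible. Then
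\begin{itemize}
\item[\sf (i)] $\g(j)=0$ for $|j|>2$;
\item[\sf (ii)] $\h$ is simple, and every nonzero weight of $\ah_H$ in $\g$ is a root of $\h$;
\item[\sf (iii)] if $\g(2)=\h(2)$, then $\dim\g^\lb\le2\dim\h^\lb$ for all $\lb\ne0$.
\end{itemize}
\end{thm}
\begin{proof}
Part (i) follows from Lemma~\ref{lm:depth}.

(ii) Let $\gamma$ be a root in $\g[1,0]$, $\g[2,0]$, or $\g[1,1]$. We find a root $\gamma'$ with $\bar\gamma'=-s_{\lb_0}\bar\gamma$ such that one of $\gamma,\gamma'$ is positive. In the first two cases, take $\gamma'=-s_\ap\gamma$; then $\gamma+\gamma'$ is a positive multiple of $\ap$. In the third case, $\ad F'$ is injective on $\g[1,1]$. Hence $\gamma-\tau$ is a root for some $\tau$ occurring in $X'$. Take $\gamma'=-s_\ap(\gamma-\tau)$; then $\gamma+\gamma'=\ap+\tau$ has positive scalar product with $\omega$.

By \eqref{eq:sign}, a positive root of positive degree restricts to a root of $\h$. Therefore $\bar\gamma$ is a root of $\h$, and it equals $\lb_0$ if $\gamma$ has degree $2$. Applying $s_\ap$, we see that $\ah_H$ acts trivially on $\g[-1,1]$ and $\g[1,-1]$. By \eqref{eq:gen}, all weights in $\g(1)\oplus\g(2)$ are roots of $\h$, and all weights in $\g$ lie in the span of the roots of the chosen ideal. Since $\h$ is semisimple without compact ideals, it is simple. Finally, any nonzero weight is conjugate under the Weyl group of $\h$ to a dominant one, which has positive degree.

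(iii) Here $X'=0$ and $\g(1)=\g[1,0]$. We may assume that $\lb(\eta)=1$. The correspondence $\gamma\mapsto\ap-\gamma$ and \eqref{eq:sign} give $\dim\g^\lb\le\dim\h^\lb+\dim\h^{\lb_0-\lb}=2\dim\h^\lb$.
\end{proof}

The tables of restricted roots \cite[Ch.\,X]{He1} give the following possibilities for $m$. If $m=1$, then $\h_\BC$ is simple and $\eta$ is the coroot of a long root of $\h_\BC$. If $m=2$, then $\h$ is complex. If $m\ge3$, then $\h$ is one of
\begin{equation}\label{eq:m}
  \so(m+1,1),\quad \spp(p',q')\ (m=3),\quad \sll_k(\BH)\ (m=4),\quad \f_{4(-20)}\ (m=7),\quad \e_{6(-26)}\ (m=8).
\end{equation}
Furthermore, $\h(1)=0$ if and only if $\h\simeq\so(m+1,1)$. By Theorem~\ref{thm:graded}(ii), this is also equivalent to $\g(1)=0$.

\section{Admissible pairs in the classical Lie algebras}\label{sect4}

\noindent
Let $E$ be the natural module of a classical $\g$. It is a vector space over $\BD\in\{\BR,\BC,\BH\}$, and we put $\delta=\dim\BD$. In view of the low-dimensional isomorphisms, we assume that $p+q\ge5$ for $\so(p,q)$, that $n\ge7$ for $\so_n(\BC)$, and that $n\ge5$ for $\so^*(2n)$. We call $\so(p,q)$ and $\so_n(\BC)$ {\it orthogonal}.

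Write $E=E'\oplus E''$, where $E''=E^\h$ and $E'$ is the sum of the non-trivial irreducible $\h$-submodules. As $\g$ contains the $\h$-module $\operatorname{Hom}_\BD(E'',E')$, Theorem~\ref{thm:graded}(ii) shows that
\begin{equation}\label{eq:triv}
 \text{$E''=0$, unless all nonzero weights of $\ah_H$ in $E'$ are roots of $\h$.}
\end{equation}
We begin with the block embeddings, cf.\ \cite{To}.

\begin{lm}\label{lm:block}
Let $\g$ be $\so(p,q)$, $\su(p,q)$, or $\spp(p,q)$, and let $\h$ be the algebra of the same kind attached to a subspace of signature $(p',q')$. Then $(\g,\h)$ is in row 1, 2, or 5.
\end{lm}
\begin{proof}
Let $p'\ge q'\ge1$. If $p>p'$, then the subalgebra of signature $(p'+1,q')$ contradicts Lemma~\ref{lm:obs}(ii). So $p=p'$ and $q>q'$. On a torus of the second factor of $K$ that preserves $\BD^{q'}$, the form $q_V$ is a positive multiple of the sum of squares of the coordinates belonging to $\BD^{q'}$.

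Lemma~\ref{lm:obs}(v) now excludes $\BD=\BH$. For $\BD=\BC$, it leaves only $q=2$. Then $V$ gives the bundle $\mathcal O(\pm1)^{\oplus p}$ on $\BC P^1$, and its class $w_2$ vanishes only for $p$ even. For $\BD=\BR$, the subgroups $SO(2)\times SO(2)\subset SO(4)$ show that $q'=1$ or $q-q'=1$. In both cases $q\le\rho(p)$, by \cite[Prop.\,5.5.1]{KY} applied to $V$ or $V^\perp$.
\end{proof}

For $\g=\so_n(\BC)$ and $\h=\so(n-1,1)$ or $\so_{n-1}(\BC)$, one of $V,V^\perp$ gives the tangent bundle of $S^{n-1}$. By Lemma~\ref{lm:obs}(iv) and \cite{BM},
\begin{equation}\label{eq:sphere}
 \text{these pairs, with $n\ge7$, are admissible only if $n=8$.}
\end{equation}

\begin{lm}\label{lm:vector}
If $E(j)\ne0$ for some $j\ge2$, then $(\g,\h)$ is in row 1 or 10.
\end{lm}
\begin{proof}
Let $j_1\ge j_2\ge\cdots$ be the eigenvalues of $\eta$ on a $\BD$-basis of $E$. If $\g$ is not orthogonal, then $\g(2j_1)\ne0$, which is impossible. If $\g$ is orthogonal, then $\g(j_1+j_2)\ne0$ and $j_2\ge j_1-2$. Hence $j_1=2$ and $j_2=0$. Thus $\g(1)=0$ and $\h\simeq\so(m+1,1)$.

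The roots of degree $2$ are $e+\varepsilon$, where $e$ is the weight of $\ah$ in $E(2)$ and $\varepsilon$ runs over the weights in $E(0)$. As $e(y)>0$, at least half of them are positive. For $\g=\so_n(\BC)$, this gives $m\ge n-2\ge5$. For either $\BD$, the equality $\dim_\BD E(2)=1$ now shows that $E'$ is the vector representation $\BD^{m+2}$. For $\BD=\BC$ we get $n=m+2$. It remains to apply Lemma~\ref{lm:block} or \eqref{eq:sphere}.
\end{proof}

For the rest of this section, $E=E(1)\oplus E(0)\oplus E(-1)$. Set $s=\dim_\BD E(1)$ and $\nu=s\delta$. Let $e_1,\dots,e_s$ be the weights of $\ah$ in $E(1)$, ordered so that $e_1(y)\ge e_2(y)\ge\cdots$.

\begin{lm}\label{lm:num}
The only possible values of $(\nu,m)$ are the following:
\begin{center}
\begin{tabular}{l|l||l|l}
$\sll_n(\BD)$ & $(1,1),(2,2),(4,4),(8,8)$ & $\su(p,q)$ & $(2,1),(4,3)$\\
$\spp_{2n}(\BR)$ & $(1,1),(2,2)$ & $\so^*(2n)$ & $(4,1),(8,5)$\\
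$\spp_{2n}(\BC)$ & $(2,2)$ & $\so(p,q)$ & $(2,1),(4,3),(8,7)$\\
$\spp(p,q)$ & $(4,3)$ & $\so_n(\BC)$ & $(4,2),(8,6)$
\end{tabular}
\end{center}
If $\g$ is orthogonal, or $\g=\su(p,q)$ and $s=2$, then $\dim E(0)\le\dim\h(1)$.
\end{lm}
\begin{proof}
The relation $[X,-\theta X]=\eta$ shows that $\h(2)$ consists of multiples of isometries $E(-1)\to E(1)$. By the Hurwitz--Radon theorem, $m\le\rho(\nu)$. Recall that $\rho(\nu)\le\nu$, with equality only for $\nu=1,2,4,8$. For lower bounds on $m$, we use the following consequence of \eqref{eq:pos}: a set of roots whose sum is a positive multiple of $\langle\eta,\cdot\rangle$ contains a positive root.

{\it Linear case.} The roots of degree $2$ are the edges of a complete bipartite graph on $s+s$ vertices. This graph is a disjoint union of $s$ perfect matchings. Hence $\nu\le m\le\rho(\nu)$.

{\it Orthogonal case.} Here $\g(2)$ consists of the skew-symmetric $s\times s$ matrices, and $s$ is even because some of them are invertible. The roots $e_i+e_j$ ($i<j$) split into $s-1$ perfect matchings, so that $m\ge\nu-\delta$. Let $A\in\h(2)$ act on $\BD^s$ by $v\mapsto A\bar v$. Adding the scalars $\BD$, we still have a space of multiples of isometries. Hence $\nu\le m+\delta\le\rho(\nu)$.

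{\it Remaining cases.} The roots of degree $2$ are $e_i+e_j$ ($i<j$), of multiplicity $\delta$, and $2e_i$, of multiplicity $m_0$. Here $m_0=2$ for $\spp_{2n}(\BC)$, $m_0=3$ for $\spp(p,q)$, and $m_0=1$ otherwise. The root $2e_1$ is positive, and so is $e_1+e_2$ if $s\ge2$. If $s$ is odd, then $m\le\rho(\nu)=\delta$, whence $s=1$ and $m=m_0$. If $s$ is even, then matchings give $m\ge\nu-\delta+m_0$. The space $\g(2)$ consists of symmetric, Hermitian, or skew-Hermitian matrices. They act as symmetric operators on $\BR^\nu$, provided that we use $v\mapsto A\bar v$ for $\spp_{2n}(\BC)$ and $v\mapsto Av\sqrt{-1}$ in the skew-Hermitian cases. An orthonormal basis of $\h(2)$ then gives $m$ anticommuting symmetric involutions. The last $m-1$ of them exchange the eigenspaces of the first, so that $m-1\le\rho(\nu/2)\le\nu/2$. These inequalities yield the table.

For the last assertion, note that the roots of degree $1$ are $e_i+\varepsilon$, where $\varepsilon$ runs over the weights in $E(0)$, taken with their real multiplicities. For each $\varepsilon$, one of $e_1+\varepsilon$ and $e_2-\varepsilon$ is positive. Now use \eqref{eq:pos}.
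\end{proof}

We also need the non-trivial irreducible complex $\h$-modules $U$ on which $\eta$ has no eigenvalue greater than $1$. If $m=1$, then $\dim_\BC U(1)$ is the Dynkin index of $U$. By \cite{Dy}:

-- \ index $1$ occurs only for the natural modules of $\sll_k$ and $\spp_{2k}$, and their duals;

-- \ index $2$ occurs only for the natural module of $\so_k$ ($k\ge5$), the $8$-dimensional spin modules of $\so_7$ and $\so_8$, and the $7$-dimensional module of $\g_2$.

\noindent
If $m=2$, then $U$ is holomorphic or antiholomorphic, and the same description applies. For the algebras in \eqref{eq:m}, evaluating the fundamental weights at $\eta$ leaves the spin modules of $\so(m+1,1)$, and the natural modules of $\spp(p',q')$ and $\sll_k(\BH)$ with their duals. For the latter two algebras, $\dim_\BC U(1)=2$. The two exceptional algebras have no such module.

\begin{thm}\label{thm:classical}
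If $\g$ is classical, then every admissible pair $(\g,\h)$ occurs in rows 1--11.
\end{thm}
\begin{proof}
We go through the table of Lemma~\ref{lm:num}.

\smallskip
1) {\it $\g=\sll_n(\BD)$.} As $\nu=m$, the real $\h$-module $E'$ is irreducible. It is the natural module of $\sll_k(\mathbb F)$ with $\mathbb F=\BR,\BC,\BH$, or of $\spp_{2k}(\mathbb F)$ with $\mathbb F=\BR,\BC$, or else the module $\BR^{16}$ of $\so(9,1)$. By \eqref{eq:triv}, $E=E'$. Leaving $\so(9,1)$ aside and using Lemma~\ref{lm:obs}(i), we are reduced to
\[
 (\sll_{2k}(\BR),\spp_{2k}(\BR)),\ \ (\sll_{2k}(\BR),\sll_k(\BC)),\ \ (\sll_{2k}(\BC),\spp_{2k}(\BC)),\ \ (\sll_{2k}(\BC),\sll_k(\BH)),
\]
with $k\ge2$. In each case one of $V,V^\perp$ is the intersection of $\p$ with a symplectic subalgebra. Its conjugates contain all elements with symmetric spectrum, and its codimension is $k^2-1$ or $2k^2-k-1$. There are only $k-1$ odd basic invariants, contrary to Lemma~\ref{lm:obs}(iii).

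For $(\sll_{16}(\BR),\so(9,1))$, a trivialisation as in Lemma~\ref{lm:obs}(iv) would extend the vector representation $Spin(9)\to GL_9(\BR)$ to a continuous map on $SO(16)$. But this representation is bijective on $\pi_3$, whereas $Spin(9)\subset SO(16)$ induces multiplication by $2$.

\smallskip
2) {\it $\g=\spp_{2n}(\BR)$ or $\spp_{2n}(\BC)$.} The module $E'$ is irreducible and self-dual, and it comes from a module of index $1$. Hence $\h$ is symplectic, and $E=E'$ by \eqref{eq:triv}. The only proper pair is $(\spp_{4k}(\BR),\spp_{2k}(\BC))$. We exclude it by a linear version of Tholozan's volume argument \cite{Th}.

Pull back a volume form of $\p/V'$ to $\p$. It does not vanish on any $kV$. As $K$ is connected, its average is a $K$-invariant form that does not vanish on $V$. The algebra $(\bigwedge\p^*)^K=H^*(Sp(2k)/U(2k);\BR)$ is generated by the Chern forms $P([\cdot,\cdot])$, where $P$ is an invariant polynomial of positive degree on $\ka$. On $V=\sqrt{-1}\,\spp(k)$, such a form becomes an exact bi-invariant form on the compact group $Sp(k)$. It is therefore zero, a contradiction.

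\smallskip
3) {\it $\g=\spp(p,q)$.} Here $E'$ is the natural module of $\h=\spp(p',q')$, and Lemma~\ref{lm:block} leaves nothing.

\smallskip
4) {\it $\g=\su(p,q)$.} Let $(\nu,m)=(2,1)$. Then either $\h=\su(E')$ and Lemma~\ref{lm:block} applies, or $\h=\spp_{2k}(\BR)\subsetneq\su(k,k)$, contrary to Lemma~\ref{lm:obs}(ii).

Let $(\nu,m)=(4,3)$. Then $E'$ is the natural module of $\h=\spp(p',q')$, $p'\ge q'$. Since $\dim E'(0)=\dim\h(1)$, Lemma~\ref{lm:num} gives $E=E'$. For $q'=1$, this is row 6.

Suppose that $q'\ge2$ (cf.\ \cite{KMT}). Restrict the bundle with fibre $V=\BH^{p'}\otimes_\BH\BH^{q'}$ to $(SU(4)/Sp(2))^2=S^5\times S^5$. The reduced class $x$ of $SU(4)\times_{Sp(2)}\BH^2$ generates $\widetilde{KSp}(S^5)=\pi_4(Sp(2))=\BZ_2$, because $\pi_4(SU(4))=0$. The component of our bundle in $\widetilde{KO}(S^5\wedge S^5)$ is the external square of $x$. Under Bott periodicity, $x$ is the generator of $KO^{-1}(\mathrm{pt})$, whose square is nonzero \cite{ABS}. This contradicts Lemma~\ref{lm:obs}(iv).

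\smallskip
5) {\it $\g=\so^*(2n)$, $n\ge5$.} If $(\nu,m)=(8,5)$, then $E'=\BH^4$ is the spin module of $\so(6,1)$, and \eqref{eq:triv} gives $n=4$. So $(\nu,m)=(4,1)$. The complex orthogonal module $E'$ has even dimension. It is either irreducible of index $2$, or equal to $U\oplus U^*$ with $U$ of index $1$. Lemma~\ref{lm:obs}(ii), applied to $\so^*(E')$, excludes the real forms of $\mathfrak{spin}_7$ and $\spp_{2k}(\BR)$ with $k\ge2$. For $\sll_k(\BR)$ with $k\ge3$, the module $U\oplus U^*$ has no quaternionic structure.

There remain the standard subalgebras $\so^*(2k)$ with $3\le k<n$, and $\su(p',q')$ with $p'\ge q'$ and $k=p'+q'\le n$. The diagonal torus of $U(n)$ preserves $V\subset\bigwedge^2\BC^n$. Up to a factor, $q_V=\sum(x_i+x_j)^2$, the sum being over the edges of a graph on $\{1,\dots,n\}$. This graph is $K_k$ or $K_{p',q'}$, together with $n-k$ isolated vertices. By Lemma~\ref{lm:obs}(v) for $SU(n)$, the form $q_V$ has the same value on all coroots. On the coroot indexed by $\{i,j\}$, this value is $\deg i+\deg j-2$ for an edge, and $\deg i+\deg j$ otherwise.

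For $K_k$, this forces $n=k+1$ and $2k-4=k-1$, so that $n=4$. For $K_{p',q'}$ with $n>k$, we get $p'=q'=k-2$. Then $p'=q'=2$, and two vertices of one part give the value $4\ne2$. For $n=k$, we get $k-2=2q'$, i.e., $p'=q'+2$. Then $q'\ge2$, and the other part gives the value $2p'\ne2q'$. So nothing remains.

\smallskip
6) {\it $\g$ is orthogonal and $s=2$.} Here $\g(2)=\h(2)$. The module $E'$, complexified if $\BD=\BR$, is again irreducible of index $2$ or of the form $U\oplus U^*$.

Consider the second case. The inequality $\dim E(0)\le\dim\h(1)$ excludes type $\spp_{2k}$ with $k\ge2$, and gives $E=E'$ for type $\sll_k$. Hence $k\ge3$. For $\h=\sll_k(\BD)$, the weights of $\bigwedge^2U$ are not roots, contrary to Theorem~\ref{thm:graded}(ii). This leaves $(\so(2p',2q'),\su(p',q'))$ with $p'\ge q'$. If $q'\ge2$, then $K$ is semisimple, while $q_V$ is proportional to $\sum_{i,j}(x_i-x'_j)^2$ and has terms mixing $SO(2p')$ and $SO(2q')$. This contradicts Lemma~\ref{lm:obs}(v). So $q'=1$, which is row 3.

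Now let $E'$ be irreducible. If $\h$ is of type $\g_2$, then a short root has multiplicity $\delta(2+\dim_\BD E'')$ in $\g$ and $\delta$ in $\h$. By Theorem~\ref{thm:graded}(iii), $E''=0$, and we get rows 8 and 11. If $E'$ is the spin module of type $\so_7$, then $E''=0$ by \eqref{eq:triv}. Triality turns the pair into $(\so(4,4),\so(4,3))$ or $(\so_8(\BC),\so_7(\BC))$.

Finally, let $\h=\so(E')$. For $\BD=\BR$, use Lemma~\ref{lm:block}. For $\BD=\BC$, parts (ii) and (iii) of Theorem~\ref{thm:graded} show that $\dim_\BC E'$ is odd and $\dim_\BC E''=1$. By \eqref{eq:sphere}, this is row 9.

\smallskip
7) {\it $\g$ is orthogonal and $s>2$.} If $m=3$, then $E'$ is the natural module of $\spp(p',q')$, and $E=E'$ by Lemma~\ref{lm:num}. Case 4), applied to the intermediate subalgebra $\su(2p',2q')$, gives $\min\{p',q'\}=1$. This is row 4. If $m=7$ or $m=6$, then $E'$ is the spin module $\BR^{8,8}$ of $\so(8,1)$, or the half-spin module $\BC^8$ of $\so(7,1)$. By \eqref{eq:triv}, $E=E'$. We get row 7 and, after triality, row 10.
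\end{proof}

\section{Admissible pairs in the exceptional Lie algebras}\label{sect5}

\noindent
Let $\hat\g$ stand for $\g$ if $\g$ is complex, and for $\g_\BC$ otherwise; likewise for $\h$. We use Dynkin's list of simple subalgebras of the exceptional Lie algebras \cite{Dy} and Berger's list of symmetric pairs \cite{Bg}.

\begin{lm}\label{lm:e6}
The following pairs are not admissible:
\begin{itemize}
\item[\sf (i)] $(\e_{6(6)},\f_{4(4)})$, $(\e_{6(6)},\sll_3(\BH))$, $(\e_6(\BC),\f_4(\BC))$, $(\e_6(\BC),\e_{6(-26)})$;
\item[\sf (ii)] $(\g,\f_{4(-20)})$, where $\g$ is a real form of $E_6$, $E_7$, or $E_8$.
\end{itemize}
\end{lm}
\begin{proof}
(i) One of $V,V^\perp$ is the intersection of $\p$ with $\f_{4(4)}$ or $\f_4(\BC)$. Its Cartan subspace is the fixed-point set of the opposition involution of $E_6$, and its codimension is $14$ or $26$. There are only two odd basic invariants, of degrees $5$ and $9$. Apply Lemma~\ref{lm:obs}(iii).

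(ii) The $\h$-module $\g/\h$ is a sum of trivial and $26$-dimensional modules, and $\bigwedge^2\mathbf{26}=\mathbf{52}\oplus\mathbf{273}$. Hence $\h$ and a $\theta$-stable copy of $\mathbf{26}$ span a subalgebra, which is of type $E_6$. By Lemma~\ref{lm:obs}(i), we may assume that $\g=\e_{6(-26)}$ or $\e_{6(-14)}$. In both cases $V=\BR^{16}$ is the spin module of $Spin(9)$. In the first case, it gives the tangent bundle of $F_4/Spin(9)$, which has Euler number $3$. In the second case, it gives the real spinor bundle of $Spin(10)/Spin(9)=S^9$, whose reduced class generates $\widetilde{KO}(S^9)=\BZ_2$ \cite{ABS}. Apply Lemma~\ref{lm:obs}(iv).
\end{proof}

\begin{thm}\label{thm:exc}
If $\g$ is exceptional, then the only admissible pair is $(\g_{2(2)},\su(2,1))$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:graded}(i), $\eta$ is the characteristic of a nilpotent orbit of height $2$ in $\hat\g$. The weighted Dynkin diagrams \cite[Ch.\,8]{CM} leave three possibilities.

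\smallskip
1) {\it The orbit $(3A_1)''$ in $E_7$.} Here $\hat\g(2)$ is the $27$-dimensional Jordan algebra, and the cubic norm does not vanish on $\h(2)\setminus\{0\}$. By the Borsuk--Ulam theorem, $m\le2$. On the other hand, the $27$ roots of $\hat\g(2)$ form $45$ triples whose coroots add up to $\eta$, and each root lies in $5$ triples. Every triple contains a root that is positive on $y$. Hence $m\ge9$, a contradiction.

\smallskip
2) {\it The orbit $\tilde A_1$ in $F_4$, or $2A_1$ in $E_6,E_7,E_8$.} Here $\g(1)\ne0$, and $\dim_\BC\hat\g(2)=7,8,10,14$, respectively. The set of roots of degree $2$ is symmetric about a positive multiple of $\langle\eta,\cdot\rangle$. Therefore $m\ge\frac12\dim\g(2)$, and in particular $m\ge4$. By \eqref{eq:m}, $\h$ is $\sll_k(\BH)$ with $k\ge3$, or $\f_{4(-20)}$, or $\e_{6(-26)}$.

If $\g$ is complex, then $m\ge7$, and $m$ is even because all $m_\gamma$ equal $2$. So the pair is $(\e_6(\BC),\e_{6(-26)})$. Suppose that $\g$ is not complex. Then $\h\ne\e_{6(-26)}$, since the weights of $\ah_H$ in the $27$-dimensional module are not roots. If $\h=\sll_k(\BH)$, then $\dim\g(2)\le8$, whence $\hat\g=E_6$ and $k=3$. In this case, $\h$ and its centraliser span a symmetric subalgebra, and $\rk_\BR\g>2$ by Lemma~\ref{lm:obs}(ii). Berger's list gives $\g=\e_{6(6)}$. All the remaining pairs are thus excluded by Lemma~\ref{lm:e6}.

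\smallskip
3) {\it The minimal orbit.} Here $\g(2)=\h(2)$ is a single root space, and $\hat\h$ is a complex simple subalgebra of $\hat\g$ having a long root $\sll_2$ in common with it. We have $\dim_\BC\hat\g(1)=2h^\vee-4$, where $h^\vee$ is the dual Coxeter number. So Theorem~\ref{thm:graded}(iii) gives $h^\vee(\hat\g)+2\le2h^\vee(\hat\h)$. By Dynkin's list, $(\hat\g,\hat\h)$ is one of
\begin{gather*}
 (G_2,A_2),\ \ (E_6,F_4),\ \ (F_4,B_4),\ \ (F_4,D_4),\ \ (E_6,B_4),\\
 (E_6,D_5),\ \ (E_7,D_6),\ \ (E_7,E_6),\ \ (E_8,E_7).
\end{gather*}
For $(E_6,F_4)$, we have $\h=\f_{4(4)}$ or $\f_4(\BC)$. Since $\rk_\BR\g>4$, Lemma~\ref{lm:e6}(i) applies.

In the other cases, $\hat\g/\hat\h$ contains a minuscule module. For types $B$ and $D$ it contains a spin module, and for $D_4$ all three $8$-dimensional modules. By Theorem~\ref{thm:graded}(ii), $\h$ is neither complex, nor split, nor of the form $\so(p',q')$. It is not $\e_{7(-25)}$ either: there the highest weight of $\mathbf{56}$ restricts to $e_1+e_2+e_3$, in a root system of type $C_3$. As $m=1$, we are left with $(\g_{2(2)},\su(2,1))$ and with
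\[
   \h=\so^*(10),\ \ \so^*(12),\ \ \e_{6(2)},\ \ \e_{6(-14)},\ \ \e_{7(-5)} .
\]
In these five cases the centraliser $\ce$ of $\h$ has rank one, and $\h\oplus\ce$ is a symmetric subalgebra. Berger's list shows that $\ce\cap\ka\ne0$. As $\h$ has a compact Cartan subalgebra, there is a Cartan subalgebra $\te$ of $\ka$ inside $\h\oplus\ce$. The form $q_V$ on $\te$ is positive semidefinite, and its kernel is the line $\te\cap\ce$. The same list and the inequality $\rk_\BR\g>\rk_\BR\h$ leave the following possibilities, to which we apply Lemma~\ref{lm:obs}(v).

-- \ $\g=\e_{7(7)}$ or $\e_{8(8)}$. Then $\ka$ is simple, so that $q_V$ must be zero or non-degenerate. It is neither.

-- \ $\g=\e_{6(2)}$ or $\e_{7(-5)}$. Then $\ka=\ka_1\oplus\su(2)$, with $\ka_1$ simple of rank greater than one. The kernel of $q_V$ must therefore lie in $\su(2)$. But the nonzero elements of $\su(2)$ act invertibly on $\p$, whereas $\ce$ kills $V$.

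-- \ $(\g,\h)=(\e_{7(-25)},\e_{6(-14)})$. Under $\so(10)\oplus\so(2)\subset\e_6=[\ka,\ka]$, we have $\p=\mathbf{16}_1\oplus\mathbf{10}_{-2}\oplus\mathbf 1_4$ and $V=\mathbf{16}_1$. The ratio $q_V/q_\p$ is $2/3$ on $\so(10)$ and $2/9$ on $\so(2)$, although it must be constant.
\end{proof}

Combining the criterion \eqref{eq:crit}, Proposition~\ref{prop:exist}, and Theorems~\ref{thm:classical} and~\ref{thm:exc}, we obtain the classification.

\begin{thm}\label{thm:main}
Let $G$ be a connected linear real simple Lie group, $H$ a $\theta$-stable reductive subgroup, and $V=\h\cap\p$. Then $G_\theta/H_\theta$ has a compact Clifford--Klein form if and only if $V=0$, or $V=\p$, or $(\g,V\oplus[V,V])$ is isomorphic to a pair in Table~\ref{tab}.
\end{thm}

In particular, the three cases left open in \cite{To} have no compact form. (In the second of them, $p,q\ge2$.)

\section{Problems and observations}\label{sect6}

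\subsection{}
A {\it local geometric fibration\/} of $G/H$ is a smooth fibration of a non-empty open subset by translates of $K/(K\cap H)$. By \cite[Prop.\,1.13]{KMT}, Theorem~\ref{thm:main} also lists all reductive homogeneous spaces of simple groups that carry such a fibration. The theorem makes no assertion about arbitrary compact quotients of $G/H$, because the proof of Theorem~\ref{thm:sign} needs the sphere $S(Y)$.

\begin{quest}
Does the existence of a compact quotient of $G/H$ imply condition \eqref{eq:sign}?
\end{quest}

\subsection{}
Theorem~\ref{thm:sign} holds for every semisimple $\g$, but Theorem~\ref{thm:graded} does not. Indeed, the graph of any homomorphism $\g_1\to\g_2$ compatible with the Cartan involutions satisfies \eqref{eq:crit} in $\g_1\oplus\g_2$, with $V'=\p\cap\g_2$. Thus a classification for semisimple $\g$ has to allow arbitrary representations.

\begin{quest}
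Can all admissible pairs with $\g$ semisimple be built from Table~\ref{tab} and the trivial pairs by taking direct sums and twisting by homomorphisms in this manner?
\end{quest}

\begin{thebibliography}{99}

\bibitem{ABS} M.\,F.~Atiyah, R.~Bott, and A.~Shapiro, Clifford modules, {\it Topology\/} {\bf 3} (1964), suppl.~1, 3--38.

\bibitem{Be} Y.~Benoist, Actions propres sur les espaces homog\`enes r\'eductifs, {\it Ann. of Math.} {\bf 144} (1996), 315--347.

\bibitem{Bg} M.~Berger, Les espaces sym\'etriques noncompacts, {\it Ann. Sci. \'Ecole Norm. Sup.} {\bf 74} (1957), 85--177.

\bibitem{BM} R.~Bott and J.~Milnor, On the parallelizability of the spheres, {\it Bull. Amer. Math. Soc.} {\bf 64} (1958), 87--89.

\bibitem{Br} G.~Bredon, {\it Introduction to compact transformation groups}, Academic Press, 1972.

\bibitem{CM} D.~Collingwood and W.~McGovern, {\it Nilpotent orbits in semisimple Lie algebras}, Van Nostrand Reinhold, 1993.

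\bibitem{Da} M.~Davis, The homology of a space on which a reflection group acts, {\it Duke Math. J.} {\bf 55} (1987), 97--104.

\bibitem{Du} J.\,J.~Duistermaat, Convexity and tightness for restrictions of Hamiltonian functions to fixed point sets of an antisymplectic involution, {\it Trans. Amer. Math. Soc.} {\bf 275} (1983), 417--429.

\bibitem{Dy} E.\,B.~Dynkin, Semisimple subalgebras of semisimple Lie algebras, {\it Amer. Math. Soc. Transl.} (2) {\bf 6} (1957), 111--244.

\bibitem{He1} S.~Helgason, {\it Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem{He2} S.~Helgason, {\it Groups and geometric analysis}, Academic Press, 1984.

\bibitem{KMT} F.~Kassel, Y.~Morita, and N.~Tholozan, Compact quotients of homogeneous spaces and homotopy theory of sphere bundles, arXiv:2601.05857.

\bibitem{Ko} T.~Kobayashi, Conjectures on reductive homogeneous spaces, arXiv:2204.08854.

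\bibitem{KY} T.~Kobayashi and T.~Yoshino, Compact Clifford--Klein forms of symmetric spaces -- revisited, {\it Pure Appl. Math. Q.} {\bf 1} (2005), 591--663.

\bibitem{Re} N.~Ressayre, Geometric invariant theory and the generalized eigenvalue problem, {\it Invent. Math.} {\bf 180} (2010), 389--441.

\bibitem{Th} N.~Tholozan, Volume and non-existence of compact Clifford--Klein forms, arXiv:1511.09448.

\bibitem{To} K.~Tojo, Obstructions to the existence of compact Clifford--Klein forms for tangential symmetric spaces, arXiv:2106.03250.

\end{thebibliography}
\end{document}
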